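\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fp}{\textnormal{FP}}
\newcommand{\sharpp}{\textnormal{\#P}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}

\title{Shapley Values and Uniform Reliability in Noisy Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fixed Boolean query over a database in which some facts are
certain and the others may be missing. Dalvi and Suciu divided the unions of
conjunctive queries (UCQs) into safe ones, whose probability is easy to
compute, and unsafe ones, for which this task is $\sharpp$-hard. We settle two
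open questions about the reach of this division. First, it governs the Shapley
value of facts for all UCQs. Indeed, for every first-order query and every
homomorphism-closed query, computing Shapley values is equivalent to counting
the satisfying subdatabases of each size. Second, it does not govern uniform
reliability, where no fact is certain. We exhibit an unsafe UCQ, and even an
unsafe conjunctive query, whose satisfying subdatabases can be counted in
polynomial time. For these queries, Shapley values are also easy when no fact
is certain.
\end{abstract}

\section{Introduction}

Would a query still hold if part of the data were lost? Which facts deserve
the credit for its being true? Both questions lead to counting the
subdatabases that satisfy the query. In this paper we ask for which queries
such counting is tractable.

The natural point of reference is probabilistic query evaluation, where each
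fact is present independently, with a probability of its own. By a theorem of
Dalvi and Suciu~\cite{DS}, each union of conjunctive queries (UCQ) is either
\emph{safe}, and then the problem is in $\fp$, or \emph{unsafe}, and then it is
$\sharpp$-hard. Their hardness proof uses the freedom to choose the
probabilities. In the following two problems this freedom is gone.
\begin{enumerate}
\item \emph{Shapley values.} The facts are split into certain
  (\emph{exogenous}) and uncertain (\emph{endogenous}) ones, and we seek the
  Shapley value of an endogenous fact. Is this hard for every unsafe UCQ? The
  question goes back to Livshits et al.~\cite{LBKS} and Deutch et
  al.~\cite{DFKM}. The best previous answer that we know of covers connected
  UCQs without constants and several further classes~\cite{BFL}.
\item \emph{Uniform reliability.} No fact is certain, and we seek the number
  of subdatabases that satisfy the query. Is this hard for every unsafe UCQ?
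  Hardness is known for unsafe conjunctive queries without
  self-joins~\cite{AK} and for one class of minimal unsafe queries~\cite{KS}.
  The general case was left open in~\cite{AK,KS,A}.
\end{enumerate}
We show that the first answer is yes and that the second is no, unless
$\fp=\sharpp$.

Our approach comes from a study of elections by Wojtas, Magiera, Mi\k{a}sko,
and Faliszewski~\cite{WMMF}. In their model some voters surely vote, and a
random number of the others join them. A candidate's chance of winning is then
a weighted sum of counts, one for each possible number of joining voters. In
their hardness proof for the Maximin rule, they recover such counts from oracle
answers by triangular elimination, after dummy candidates have mixed the counts
in a known way.

Let us replace voters by facts. A Shapley value is again a weighted sum of
counts, one for each size. We add dummy facts to vary the weights, and we
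recover the counts by elimination. The difficulty is that a query may combine
the dummy facts with the original ones, so that they are not dummies at all.
Earlier reductions impose conditions on the query that prevent this. We allow
it, and we run a second elimination, over the finitely many ways in which the
added facts can affect the query. This works for all first-order queries and
all homomorphism-closed ones. For the latter it needs no new exogenous facts.

Thus, in the absence of exogenous facts, Shapley values are exactly as hard as
the underlying counts. One might expect these counts to be hard for all unsafe
UCQs. Consider, however, the query
\begin{equation}\label{eq:intro}
 \exists x\,\exists y\;\bigl[\,R(x)A_1A_2\;\vee\;A_1CB_1\;\vee\;A_2CB_2\;\vee\;
 B_1B_2T(y)\,\bigr],
\end{equation}
where $A_1,A_2,B_1,B_2,C$ all have the arguments $(x,y)$ and juxtaposition
means conjunction. Fix a pair $(x,y)$ that carries all five binary facts. Of
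their $32$ subsets, the number that avoid a match is $25$, $20$, or $16$,
according to whether none, one, or both of $R(x)$ and $T(y)$ hold. Since
$25\cdot16=20\cdot20$, the pair creates no dependence between $R(x)$ and
$T(y)$. Nor does a pair that lacks one of the five facts. The count therefore
factorizes, although the query is unsafe. We also give a query for which the
factorization holds for every common probability of the facts, and we turn both
examples into conjunctive queries.

Section~\ref{sec:prelim} gives the background and states the results that we
quote. Section~\ref{sec:problems} defines our counting problems and relates
them to each other. The main theorems are proved in
Section~\ref{sec:results}. We compare them with earlier work in
Section~\ref{sec:related} and list the remaining questions in
Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Databases and Queries.}\quad
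We fix a finite relational signature and a finite set $\calK$ of
\emph{constants}. A \emph{database} is a finite set of facts. A fact is
\emph{ground} if all its arguments are constants. We write $\gr(D)$ for the set
of ground facts of $D$, and we call $D$ \emph{ground-free} if
$\gr(D)=\emptyset$.

A \emph{query} $q$ assigns $0$ or $1$ to each database. It is
\emph{first-order} if it is defined by a first-order sentence, with quantifiers
ranging over $\calK$ and the elements of the database. A \emph{homomorphism}
from $D$ to $D'$ is a map on elements that fixes the constants and sends facts
of $D$ to facts of $D'$. A query is \emph{homomorphism-closed} if $q(D)\le
q(D')$ whenever such a map exists. A \emph{conjunctive query} (CQ) is an
existentially quantified conjunction of atoms, and a UCQ is a finite
disjunction of CQs. UCQs are both first-order and homomorphism-closed. Datalog
queries and regular path queries are homomorphism-closed.

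For a ground-free database $V$, we write $D\oplus V$ for the union of $D$ with
a copy of $V$ in which all elements outside $\calK$ are fresh. We write $tV$
for $V\oplus\cdots\oplus V$, with $t$ summands.

\bigskip\noindent\textbf{Computational Complexity.}\quad
The query is always fixed, so a reduction may use any finite amount of
information about it. Hardness and equivalence refer to polynomial-time Turing
reductions. In \emph{probabilistic query evaluation} ($q$-PQE), each fact of
the input has a rational probability, and we ask for the probability that $q$
holds when the facts are drawn independently.

\begin{theorem}[Dalvi and Suciu~\cite{DS}; Kenig and Suciu~\cite{KS}]
\label{thm:ds}
Let $q$ be a UCQ. If $q$ is safe, then $q$-PQE is in $\fp$. If $q$ is unsafe,
then $q$-PQE is $\sharpp$-hard, even if all probabilities belong to
$\{\frac12,1\}$.
\end{theorem}

We will not need the syntactic definition of safety. Unless $\fp=\sharpp$, a
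UCQ is unsafe exactly if its PQE problem is $\sharpp$-hard.

For a symmetric matrix $\mathbf A$ and a multigraph $G$, let $Z_{\mathbf
A}(G)=\sum_\sigma\prod_{uv\in E(G)}\mathbf A(\sigma(u),\sigma(v))$, where
$\sigma$ ranges over the maps from the vertices of $G$ to the indices of
$\mathbf A$. We use the following case of a dichotomy theorem for such sums.

\begin{theorem}[Bulatov and Grohe~\cite{BG}]\label{thm:bg}
Let $\mathbf B$ be a matrix of rank at least $2$ with positive rational
entries, and let $\mathbf A=\left(\begin{smallmatrix}0&\mathbf B\\ \mathbf
B^{\top}&0\end{smallmatrix}\right)$. Computing $Z_{\mathbf A}(G)$ is
$\sharpp$-hard.
\end{theorem}

\section{Counting Variants of Query Evaluation}\label{sec:problems}

An \emph{instance} is a pair $(X,N)$ of disjoint databases, which hold the
exogenous and the endogenous facts, respectively. It is \emph{pure} if
$X=\emptyset$. We put $n=|N|$. Let $s_k$ be the number of $k$-element sets
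$Y\subseteq N$ with $q(X\cup Y)=1$. The \emph{Shapley value} of $\varphi\in N$
is
\[
 \Sh(X,N,\varphi)=\sum_{Y\subseteq N-\varphi}\frac{|Y|!\,(n-1-|Y|)!}{n!}
 \bigl(q(X\cup Y\cup\{\varphi\})-q(X\cup Y)\bigr).
\]
The names of the problems below follow~\cite{BFL}.

\begin{definition}
Let $q$ be a query. In each of the following problems we are given an instance
$(X,N)$.
\begin{enumerate}
\item In generalized model counting ($q$-GMC), we ask for $s_0+\cdots+s_n$.
\item In its fixed-size variant ($q$-FGMC), we ask for each of
  $s_0,\dots,s_n$.
\item In Shapley value computation ($q$-SVC), we are also given $\varphi\in N$
  and ask for $\Sh(X,N,\varphi)$.
\end{enumerate}
The restrictions of these problems to pure instances are $q$-MC (uniform
reliability), $q$-FMC, and pure $q$-SVC.
\end{definition}

It is convenient to collect the counts in the polynomial
\[
 f_{X,N}(p)=\sum_{k=0}^n s_k\,p^k(1-p)^{n-k}.
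\]
This is the probability that $q(X\cup Y)=1$ when $Y$ contains each fact of $N$
independently with probability $p$. Solving FGMC amounts to computing
$f_{X,N}$, for which its values at $n+1$ points suffice. Solving GMC amounts to
computing $f_{X,N}(\frac12)$.

The next lemma is well known. It combines the integral formula of
Owen~\cite{O} with the potential of Hart and Mas-Colell~\cite{HM}, which here
is
\[
 \Phi(X,N)=\int_0^1\frac{f_{X,N}(p)-q(X)}{p}\,dp .
\]

\begin{lemma}\label{lem:owen}
For each instance $(X,N)$ and each $\varphi\in N$,
\begin{equation}\label{eq:owen}
 \Sh(X,N,\varphi)=\int_0^1\bigl(f_{X+\varphi,N-\varphi}-f_{X,N-\varphi}\bigr)\,dp
 =\Phi(X,N)-\Phi(X,N-\varphi).
\end{equation}
Consequently, $q$-SVC reduces to $q$-FGMC, and computing $\Phi$ reduces to
$q$-SVC. Neither reduction changes the set of exogenous facts.
\end{lemma}
\begin{proof}
The first equality follows from $\int_0^1p^k(1-p)^{n-1-k}\,dp=k!(n-1-k)!/n!$.
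The second follows from
$f_{X,N}=pf_{X+\varphi,N-\varphi}+(1-p)f_{X,N-\varphi}$. Since
$q(X)=f_{X,N}(0)$, the polynomial $f_{X,N}$ determines $\Phi(X,N)$, which gives
the first reduction. For the second, we delete the facts of $N$ one at a time,
add up the $n$ Shapley values, and use $\Phi(X,\emptyset)=0$.
\end{proof}

To go from Shapley values back to counts, we will recover polynomials from
their moments.

\begin{lemma}\label{lem:moments}
Fix an integer $d\ge1$ and a rational polynomial $h$ that is positive on
$(0,1)$. A rational polynomial $G$ of degree at most $n$ can be computed in
polynomial time from the numbers $\int_0^1G(p)h(p)p^{dk}\,dp$, $0\le k\le n$.
\end{lemma}
\begin{proof}
These numbers give a square linear system for the coefficients of $G$, with
rational entries of polynomial length. We show that it is nonsingular. Suppose
that all the numbers vanish for some $G\ne0$. Let $p_1,\dots,p_t$, $t\le n$, be
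the points of $(0,1)$ at which $G$ changes sign. Then $G(p)h(p)\prod_{i\le
t}(p^d-p_i^d)$ is a nonzero polynomial that does not change sign on $(0,1)$.
Yet its integral is a linear combination of the vanishing numbers, a
contradiction.
\end{proof}

\section{Results}\label{sec:results}

Table~\ref{tab:results} shows what we obtain for UCQs. We first treat Shapley
values, with and without exogenous facts. Then we classify the pure problems
for a class of two-variable queries, and we find our examples within this
class.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
\hline
Problem & Safe UCQs & Unsafe UCQs & $Q_1,\widehat Q_1$ & $Q_2,\widehat Q_2$\\
\hline
PQE, GMC, FGMC & $\fp$ & $\sharpp$-hard & $\sharpp$-hard & $\sharpp$-hard\\
SVC & $\fp$ & $\sharpp$-hard & $\sharpp$-hard & $\sharpp$-hard\\
FMC, pure SVC & $\fp$ & varies & $\sharpp$-hard & $\fp$\\
MC & $\fp$ & varies & $\fp$ & $\fp$\\
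\hline
\end{tabular}
\caption{\label{tab:results}The complexity of counting problems for UCQs. The
first column and the first entry of the second column were known. The queries
$Q_1,Q_2$ are UCQs and $\widehat Q_1,\widehat Q_2$ are CQs. None of the four
uses constants.}
\end{table}

\subsection{Shapley Values with Exogenous Facts}

We begin by showing that a fixed amount of padding can make the non-ground part
of a database irrelevant.

\begin{lemma}\label{lem:saturate}
Let $q$ be first-order or homomorphism-closed. There are an integer $\ell\ge1$
and a ground-free database $M$ such that, for every database $D$:
\begin{enumerate}
\item[(a)] $q(D\oplus tV)=q(D\oplus\ell V)$ for all $V\subseteq M$ and
  $t\ge\ell$;
\item[(b)] $q(D\oplus\ell M)=q(\gr(D)\oplus\ell M)$.
\end{enumerate}
If $q$ is homomorphism-closed, we can take $\ell=1$.
\end{lemma}
\begin{proof}
Suppose that $q$ is homomorphism-closed. Take an element $*\notin\calK$, and
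let $M$ consist of all facts over $\calK\cup\{*\}$ that contain $*$. For
$t\ge1$, the database $D\oplus tV$ contains $D\oplus V$ and maps to it, which
gives~(a). The database $D\oplus M$ contains $\gr(D)\oplus M$, and it maps to
the latter when all non-constants are sent to the copy of $*$. This gives~(b).

Now suppose that $q$ is first-order, of quantifier rank at most $\ell$, where
$\ell\ge1$. Write $D\equiv D'$ if $D$ and $D'$ satisfy the same sentences of
rank at most $\ell$. This relation has finitely many classes and is
characterized by the $\ell$-round Ehrenfeucht--Fra\"iss\'e game~\cite{L}. If
$D\equiv D'$ and $V\equiv V'$, then $D\oplus V\equiv D'\oplus V'$. Indeed,
Duplicator can play the two games separately, because the summands share only
the constants and each fact lies within one summand. Also, $tV\equiv\ell V$ for
every ground-free $V$ and $t\ge\ell$, because Duplicator can pair up the copies
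as they are first visited. These two properties give~(a) for any ground-free
$M$.

Let $V_1,\dots,V_s$ be ground-free databases, one from each class that contains
such a database, and let $M=V_1\oplus\cdots\oplus V_s$. For every $D$ there is
an $i$ with $D-\gr(D)\equiv V_i$. Since $(\ell+1)V_i\equiv\ell V_i$, we get
\[
 D\oplus\ell M\;\equiv\;\gr(D)\oplus V_i\oplus\ell M\;\equiv\;
 \gr(D)\oplus\ell M. \qedhere
\]
\end{proof}

There are only constantly many ground facts. Hence, by~(b), the probability
that $q$ holds on a random database padded with $\ell M$ is easy to compute.
We now remove this padding step by step.

\begin{theorem}\label{thm:exo}
If $q$ is first-order or homomorphism-closed, then $q$-SVC and $q$-FGMC are
equivalent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:owen}, it suffices to compute $f_{X,N}$ with an oracle for
$q$-SVC. Take $\ell$ and $M=\{\varphi_1,\dots,\varphi_m\}$ from
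Lemma~\ref{lem:saturate}, and let $M_j=\{\varphi_1,\dots,\varphi_j\}$. For
$1\le j\le m$ and $t\ge0$, put
\[
 P_{j,t}=\ell M_0\oplus\ell M_1\oplus\cdots\oplus\ell M_{j-1}\oplus tM_j .
\]
Let $f_{j,t}(p)$ be the probability that $q$ holds on $(X\cup Y)\oplus
P_{j,t}$, where $Y$ contains each fact of $N$ with probability $p$. These
polynomials have degree at most $n$. We have $f_{1,0}=f_{X,N}$ and
$f_{j,\ell}=f_{j+1,0}$ for $j<m$. By~(a), $f_{j,t}=f_{j,\ell}$ for $t\ge\ell$.
By~(b), we can compute $f_{m,\ell}$ directly. It is therefore enough to compute
$f_{j,t}$, for $t<\ell$, when $f_{j,t'}$ is known for all $t'>t$.

For $k=0,\dots,n$, we extend $(X,N)$ as follows. We add a fresh copy of
$P_{j,t}$, all of it exogenous. We also add $k+1$ fresh copies of $M_j$. In
each of these, the copy of $\varphi_j$ is endogenous and all other facts are
exogenous. If exactly $i$ of the new endogenous facts are present, the added
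part is
\[
 P_{j,t}\oplus iM_j\oplus(k+1-i)M_{j-1}.
\]
The last summand has no effect by~(a), because $P_{j,t}$ already contains
$\ell$ copies of $M_{j-1}$. So, by~\eqref{eq:owen}, the Shapley value of a new
endogenous fact is
\[
 \sum_{i=0}^k\binom ki\int_0^1p^i(1-p)^{k-i}
 \bigl(f_{j,t+i+1}(p)-f_{j,t+i}(p)\bigr)\,dp .
\]
The only unknown term is $-\int_0^1(1-p)^kf_{j,t}(p)\,dp$, so the oracle gives
us its value. The polynomials $(1-p)^k$, $0\le k\le n$, span the same space as
$1,p,\dots,p^n$. Thus Lemma~\ref{lem:moments}, with $d=1$ and $h=1$, yields
$f_{j,t}$. We repeat this step $m\ell$ times, which is a constant.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $q$ be a UCQ. If $q$ is safe, then $q$-SVC is in $\fp$. Otherwise, it is
$\sharpp$-hard. In both cases it is equivalent to $q$-PQE.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ds}, $q$-FGMC is in $\fp$ for safe $q$, and already $q$-GMC
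is $\sharpp$-hard for unsafe $q$. We apply Theorem~\ref{thm:exo}. For the last
claim, note that both $q$-PQE and $q$-FGMC are in $\fp^{\sharpp}$.
\end{proof}

\subsection{Shapley Values without Exogenous Facts}

The preceding reduction adds exogenous facts, so it says nothing about pure
instances. For homomorphism-closed queries we can let all the padding be
endogenous. The padding is then random, and the elimination runs over its
possible outcomes.

\begin{theorem}\label{thm:pure}
If $q$ is homomorphism-closed, then pure $q$-SVC and $q$-FMC are equivalent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:owen}, it suffices to compute $f_{\emptyset,N}$ with an
oracle that gives $\Phi$ on pure instances. Take $M$ from
Lemma~\ref{lem:saturate}, with $\ell=1$. Let $\calI$ be the set of all families
of subsets of $M$ that contain $\emptyset$ and are closed under taking subsets.
Its size is a constant.

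For $J\in\calI$, write $D\oplus J$ for $D\oplus\bigoplus_{V\in J}V$. Suppose
that $J$ is the least member of $\calI$ containing the sets
$V_1,\dots,V_t\subseteq M$. Then $D\oplus V_1\oplus\cdots\oplus V_t$ and
$D\oplus J$ map to each other, so $q$ has the same value on both.

Let $f_J(p)$ be the probability that $q$ holds on $Y\oplus J$, where $Y$
contains each fact of $N$ with probability $p$. There are unique polynomials
$G_I$, $I\in\calI$, of degree at most $n$, such that
\[
 f_J=\sum_{I\supseteq J}G_I\qquad\text{for all }J\in\calI .
\]
We want $f_{\{\emptyset\}}=\sum_IG_I$. For the largest family, $I=2^M$, we have
$G_I=f_I$, and we can compute this polynomial by
Lemma~\ref{lem:saturate}(b). It remains to find the other $G_I$.

For $U\subseteq M$, let $g_{I,U}(p)$ be the probability that a random subset of
$U$, containing each fact with probability $p$, belongs to $I$. Given
nonnegative integers $\kappa=(\kappa_U)_{U\subseteq M}$, let $N_\kappa$ be $N$
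together with $\kappa_U$ fresh copies of each $U$. In a random subset of
$N_\kappa$, the surviving parts of the copies generate a family $J\in\calI$.
This family is independent of $Y$, and it is contained in $I$ with probability
$\prod_Ug_{I,U}(p)^{\kappa_U}$. Hence
\[
 f_{\emptyset,N_\kappa}(p)=\sum_{I\in\calI}G_I(p)\prod_{U\subseteq M}
 g_{I,U}(p)^{\kappa_U}.
\]
Let $H=\sum_\kappa H_\kappa\prod_Uz_U^{\kappa_U}$ be a polynomial with
$H(1,\dots,1)=0$, and write $g_I=(g_{I,U})_{U\subseteq M}$. The terms with
$q(\emptyset)$ cancel in the following sum, and we obtain
\begin{equation}\label{eq:psi}
 \sum_\kappa H_\kappa\,\Phi(\emptyset,N_\kappa)
 =\sum_{I'\in\calI}\int_0^1G_{I'}(p)\,H(g_{I'}(p))\,\frac{dp}{p}.
\end{equation}
Each integrand is a polynomial, because $g_{I',U}(0)=1$.

We process the families $I\ne2^M$ in order of increasing size. Given $I$, let
$W$ be an inclusion-minimal subset of $M$ that is not in $I$. Then $|W|\ge1$
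and $g_{I,W}(p)=1-p^{|W|}$. For $k=0,\dots,n$, we use the oracle to
evaluate~\eqref{eq:psi} for
\[
 H=(1-z_W)^k\prod_{U\notin I}(1-z_U).
\]
This polynomial has $O(k+1)$ monomials, each of degree $k+O(1)$.

If $I'\not\subseteq I$, then some $U\notin I$ belongs to $I'$, so
$g_{I',U}=1$ and the term of $I'$ vanishes. If $I'\subsetneq I$, then we
already know $G_{I'}$ and can subtract its term. What remains is
\[
 \int_0^1G_I(p)\,h(p)\,p^{|W|k}\,dp,\qquad\text{where}\quad
 h(p)=\frac1p\prod_{U\notin I}\bigl(1-g_{I,U}(p)\bigr).
\]
The polynomial $h$ is positive on $(0,1)$, since $1-g_{I,U}(p)\ge p^{|U|}$ for
$U\notin I$. Lemma~\ref{lem:moments} yields $G_I$.
\end{proof}

Amarilli~\cite{A} proved that MC is $\sharpp$-hard for every constant-free
homomorphism-closed query over binary relations that is not equivalent to a
UCQ. Combining this with our results gives the following.

\begin{corollary}
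Let $q$ be a constant-free homomorphism-closed query over binary relations. If
$q$ is equivalent to a safe UCQ, then $q$-SVC is in $\fp$. Otherwise, it is
$\sharpp$-hard. If $q$ is equivalent to no UCQ, then even pure $q$-SVC is
$\sharpp$-hard.
\end{corollary}

\subsection{Pair Queries}

We now turn to the complexity of the pure problems themselves. Let $\Lambda$ be
a finite set of \emph{labels}. The signature has unary symbols $R$ and $T$, and
a binary symbol $S_v$ for each $v\in\Lambda$. A \emph{clause} is a subset of
$\Lambda\cup\{R,T\}$ with at least one label. It stands for the CQ with
variables $x,y$ obtained by reading $R$ as $R(x)$, $T$ as $T(y)$, and a label
$v$ as $S_v(x,y)$. A \emph{pair query} is a disjunction of clauses.

Fix a pair query $q$. Given probabilities $(p_v)_{v\in\Lambda}$, draw a random
set of labels, add $R$ if $r=1$, and add $T$ if $t=1$. Let $\Pi(r,t)$ be the
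probability that the resulting set contains no clause of $q$. This defines a
$2\times2$ matrix $\Pi$, indexed by $r,t\in\{0,1\}$. Such matrices also play a
central role in~\cite{DS,KS}.

In a probabilistic database, let $r_x$ and $t_x$ indicate the presence of
$R(x)$ and $T(x)$. Let $\Pi_{xy}$ be the matrix for the probabilities of the
facts $S_v(x,y)$, where facts outside the database have probability $0$.
Different ordered pairs carry different binary facts, so the probability that
$q$ fails is
\begin{equation}\label{eq:fail}
 \mathbb E\Bigl[\,\prod_{x,y}\Pi_{xy}(r_x,t_y)\Bigr].
\end{equation}

\begin{lemma}\label{lem:easy}
Given the probabilities of the unary facts and rational $2\times2$ matrices
$\Pi_{xy}$ that are singular for all $x\ne y$, we can
compute~\eqref{eq:fail} in polynomial time.
\end{lemma}
\begin{proof}
For $x\ne y$, we write $\Pi_{xy}(r,t)=\lambda_{xy}(r)\lambda'_{xy}(t)$ with
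rational factors. The product in~\eqref{eq:fail} becomes a product, over all
$x$, of functions of $(r_x,t_x)$. These pairs are independent, and each takes
at most four values.
\end{proof}

\begin{lemma}\label{lem:hard}
Fix rational probabilities $(p_v)_{v\in\Lambda}$ for which $\Pi$ is nonsingular
and has positive entries, and fix a rational $p\in(0,1)$. Then $q$-PQE is
$\sharpp$-hard on databases in which unary facts have probability $p$ and each
fact $S_v(x,y)$ has probability $p_v>0$ and satisfies $x\ne y$.
\end{lemma}
\begin{proof}
Write $w=p/(1-p)=\alpha/\beta$ with positive integers $\alpha,\beta$, and let
\[
 \Pi'=\Pi\,\mathrm{diag}(1,w)\,\Pi^{\top}\,\mathrm{diag}(1,w)\,\Pi .
\]
This matrix is nonsingular and has positive entries.

Let $G$ be a bipartite multigraph with a left and a right side. Replace each
edge by a path of length three, obtaining a simple bipartite graph with $\nu$
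vertices. We create $R(x)$ for each of its left vertices $x$ and $T(y)$ for
each right vertex $y$. For each of its edges $xy$, we create $S_v(x,y)$ for all
$v$ with $p_v>0$. Pairs without binary facts contribute $1$
to~\eqref{eq:fail}, because every clause has a label. After summing over the
inner vertices of the paths, \eqref{eq:fail} becomes $(1-p)^\nu F(G)$, where
\[
 F(G)=\sum_{\sigma\colon V(G)\to\{0,1\}}\ \prod_{u\in V(G)}w^{\sigma(u)}
 \prod_{xy\in E(G)}\Pi'(\sigma(x),\sigma(y))
\]
and $x$ is always the left end of the edge.

Obtain $\mathbf B$ from $\Pi'$ by taking $\beta$ copies of row and column $0$,
and $\alpha$ copies of row and column $1$. Then $\mathbf B$ is positive and has
rank $2$. Let $\mathbf A$ be as in Theorem~\ref{thm:bg}. The function
$Z_{\mathbf A}$ is multiplicative over connected components and vanishes on
graphs that are not bipartite. For a connected bipartite $G$ we have
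\[
 Z_{\mathbf A}(G)=\beta^{|V(G)|}\bigl(F(G)+F(G')\bigr),
\]
where $G'$ is $G$ with its sides exchanged. So computing $Z_{\mathbf A}$
reduces to our problem.
\end{proof}

For $U\subseteq\Lambda$, let $\Pi_U(p)$ be the matrix $\Pi$ for the
probabilities $p_v=p$ on $U$ and $p_v=0$ elsewhere.

\begin{theorem}\label{thm:pair}
Let $q$ be a pair query.
\begin{enumerate}
\item If $\det\Pi_U(\frac12)=0$ for all $U\subseteq\Lambda$, then $q$-MC is in
  $\fp$. Otherwise, it is $\sharpp$-hard.
\item If $\det\Pi_U(p)$ is the zero polynomial for all $U\subseteq\Lambda$,
  then $q$-FMC and pure $q$-SVC are in $\fp$. Otherwise, both are
  $\sharpp$-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
If all facts have probability $p$, then each $\Pi_{xy}$ is one of the matrices
$\Pi_U(p)$. When these are all singular, Lemma~\ref{lem:easy} computes
$f_{\emptyset,N}(p)$. For $0<p<1$, the entries of $\Pi_U(p)$ are at least
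$(1-p)^{|U|}>0$. So if some $\Pi_U(p)$ is nonsingular for a fixed rational $p$,
then computing $f_{\emptyset,N}(p)$ is $\sharpp$-hard by
Lemma~\ref{lem:hard}.

Taking $p=\frac12$ proves the first part. For FMC, we interpolate from $n+1$
values of $p$ in the easy case. In the hard case we fix a rational $p\in(0,1)$
at which some determinant is nonzero. Pure SVC follows by
Theorem~\ref{thm:pure}.
\end{proof}

\subsection{Unsafe Queries That Are Easy to Count}

Let $Q_1$ be the pair query with the clauses
\[
 \{R,a_1,a_2\},\quad\{a_1,c,b_1\},\quad\{a_2,c,b_2\},\quad\{b_1,b_2,T\}.
\]
This is query~\eqref{eq:intro}. Let $Q_2$ be the pair query with the clauses
\begin{gather*}
 \{R,a_1,a_2,a_3\},\quad\{c,a_3\},\quad\{c,d,a_1\},\quad\{c,d,e,a_2,b_2\},\\
 \{d,e,b_1\},\quad\{e,b_1,b_2\},\quad\{b_1,b_2,T\}.
\end{gather*}
In both queries the first clause is $\{R\}\cup A$ and the last is
$B\cup\{T\}$, for disjoint sets of labels $A$ and $B$. We call the others
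\emph{middle clauses}.

\begin{theorem}\label{thm:examples}
In the following, all hardness claims refer to $\sharpp$-hardness.
\begin{enumerate}
\item For both $Q_1$ and $Q_2$, the problems GMC, FGMC, PQE, and SVC are hard.
\item For $Q_1$, MC is in $\fp$, whereas FMC and pure SVC are hard.
\item For $Q_2$, MC, FMC, and pure SVC are all in $\fp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Give each label $v$ the weight $p_v/(1-p_v)$, and denote this weight by $v$ as
well. The weight of a set is the product of the weights of its labels. Let $Z$
be the total weight of the sets of labels that contain no middle clause. Let
$Z_A$, $Z_B$, and $Z_{AB}$ be the parts of $Z$ contributed by the supersets of
$A$, of $B$, and of $A\cup B$. Up to the factor $\prod_v(1-p_v)$, the matrix
$\Pi$ is
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}Z&Z-Z_B\\ Z-Z_A&Z-Z_A-Z_B+Z_{AB}\end{pmatrix},
\end{equation}
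whose determinant is $\Delta=Z\,Z_{AB}-Z_AZ_B$.

Consider $Q_1$. Put $K=(1+a_1)(1+a_2)$ and $L=(1+b_1)(1+b_2)$. Splitting on
whether $c$ is chosen, we get
\begin{gather*}
 Z=KL+c(1+a_1+b_1)(1+a_2+b_2),\\
 Z_A=a_1a_2(L+c),\qquad Z_B=b_1b_2(K+c),\qquad Z_{AB}=a_1a_2b_1b_2 .
\end{gather*}
Since $(1+a_1+b_1)(1+a_2+b_2)-K-L=a_1b_2+a_2b_1-1$, it follows that
\begin{equation}\label{eq:d1}
 \Delta=a_1a_2b_1b_2c\,\bigl(a_1b_2+a_2b_1-1-c\bigr).
\end{equation}
This vanishes whenever some weight is $0$. If all weights equal $w$, it is
$w^5(2w+1)(w-1)$, which vanishes for $w=1$, that is, for $p=\frac12$, but not
identically. Theorem~\ref{thm:pair} gives the second claim.

Consider $Q_2$. Put
\begin{align*}
 K_0&=(1+a_1)(1+a_2)(1+a_3),&K_1&=(1+a_1)(1+a_2),&K_2&=1+a_2,\\
 L_0&=(1+b_1)(1+b_2),&L_1&=1+b_1+b_2,&L_2&=1+b_2 .
\end{align*}
For each choice of a subset of $\{c,d,e\}$, the permitted subsets of $A\cup B$
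have the following total weight:
\[
\begin{array}{c|c|c|c|c|c|c}
\emptyset\text{ or }\{d\}&\{c\}&\{c,d\}&\{e\}&\{d,e\}&\{c,e\}&\{c,d,e\}\\
\hline
K_0L_0&K_1L_0&K_2L_0&K_0L_1&K_0L_2&K_1L_1&K_2L_2-a_2b_2
\end{array}
\]
A permitted superset of $A$ cannot contain $c$, and a permitted superset of $B$
cannot contain $e$. With $K_*=c(K_1+dK_2)$ and $L_*=e(L_1+dL_2)$, we thus have
\begin{align*}
 Z&=(1+d)K_0L_0+K_*L_0+K_0L_*+ce\bigl(K_1L_1+d(K_2L_2-a_2b_2)\bigr),\\
 Z_A&=a_1a_2a_3\bigl((1+d)L_0+L_*\bigr),\\
 Z_B&=b_1b_2\bigl((1+d)K_0+K_*\bigr),\\
 Z_{AB}&=a_1a_2a_3b_1b_2(1+d).
\end{align*}
All terms with $K_0$ or $L_0$ cancel in $\Delta$, leaving
\begin{align*}
 \frac{\Delta}{a_1a_2a_3b_1b_2}
 &=(1+d)\,ce\bigl(K_1L_1+d(K_2L_2-a_2b_2)\bigr)-K_*L_*\\
 &=cde\bigl((K_1-K_2)(L_1-L_2)-(1+d)a_2b_2\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:d2}
 \Delta=a_1a_2a_3b_1b_2cde\,\bigl(a_1b_1(1+a_2)-a_2b_2(1+d)\bigr).
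\end{equation}
This vanishes whenever some weight is $0$ and whenever all weights are equal.
Theorem~\ref{thm:pair} gives the third claim.

For the first claim, set $p_{b_1}=1$ and give all other labels probability
$\frac12$. The entries of~\eqref{eq:matrix} are affine in $b_1$, and the new
matrix $\Pi$ is a positive multiple of the matrix of their coefficients of
$b_1$. So $\det\Pi$ is a positive multiple of the coefficient of $b_1^2$ in
$\Delta$, with all other weights equal to $1$. This coefficient is $1$
in~\eqref{eq:d1} and $2$ in~\eqref{eq:d2}. The entries of $\Pi$ are positive,
because $\{R,T,b_1\}$ contains no clause. By Lemma~\ref{lem:hard} with
$p=\frac12$, GMC is hard. So are FGMC and PQE and, by Theorem~\ref{thm:exo},
SVC.
\end{proof}

\subsection{Conjunctive Queries}

For CQs without self-joins, uniform reliability is hard whenever the query is
unsafe~\cite{AK}. We now show that self-joins alone break this rule.

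\begin{theorem}\label{thm:cq}
There are constant-free CQs $\widehat Q_1$ and $\widehat Q_2$ for which all the
claims of Theorem~\ref{thm:examples} hold in place of $Q_1$ and $Q_2$.
\end{theorem}
\begin{proof}
Let $Q$ be $Q_1$ or $Q_2$. Identify its labels with $1,\dots,m$, and let
$C_1,\dots,C_s$ be its middle clauses, in the order listed. A
\emph{transversal} is a sequence $\pi=(\pi_1,\dots,\pi_s)$ of distinct labels
with $\pi_j\in C_j$.

For every $j$ and every $v\in C_j$, some transversal has $\pi_j=v$. For $Q_1$,
take $(a_1,a_2)$, $(b_1,b_2)$, $(c,a_2)$, and $(a_1,c)$. For $Q_2$, take
$(a_3,a_1,a_2,b_1,b_2)$, the transversals obtained from it by changing one
entry to $c$, $d$, or $e$, and the two transversals $(a_3,a_1,b_2,b_1,e)$ and
$(a_3,a_1,a_2,d,b_1)$.

The new signature consists of $R$, $T$, and one symbol $E$ of arity $m+2$. We
use two kinds of atoms of the form $E(x,y,u_1,\dots,u_m)$.
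\begin{itemize}
\item For a label $v$, the atom $E_v(x,y)$ has $u_v=y$, and all other $u_i$
  equal $x$.
\item For a transversal $\pi$, the atom $E_\pi(x,y,z_1,\dots,z_s)$ has
  $u_{\pi_j}=z_j$ for each $j$, and all other $u_i$ equal $x$.
\end{itemize}
We define
\begin{align*}
 \rho&=\exists x\,\exists y\;\Bigl[R(x)\wedge\bigwedge_{v\in A}E_v(x,y)\Bigr],\\
 \mu&=\exists x\,\exists y\,\exists z_1\cdots\exists z_s\;
   \bigwedge_{\pi}E_\pi(x,y,z_1,\dots,z_s),\\
 \tau&=\exists x\,\exists y\;\Bigl[T(y)\wedge\bigwedge_{v\in B}E_v(x,y)\Bigr],
\end{align*}
and we let $\widehat Q=\rho\wedge\mu\wedge\tau$. After its variables are
renamed apart, this is a CQ.

Consider a probabilistic database. Group its $E$-facts by their first two
arguments and by the multiset of their last $m$ arguments. Each group has at
most $m!$ facts, and the facts of any match of $\mu$ lie in a single group.
Call a fact \emph{regular} if it has the form $E_v(x,y)$. Each group is either
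entirely regular or entirely irregular, and $\rho$ and $\tau$ use no irregular
facts. The probability $\theta$ that no irregular group contains a match of
$\mu$ is a product of factors of constant size, so we can compute it in
polynomial time.

For $x\ne y$, a match of $\mu$ is regular exactly if one $z_j$ equals $y$ and
the others equal $x$. Its facts are then the $E_{\pi_j}(x,y)$, that is, all
$E_v(x,y)$ with $v\in C_j$. So, on the regular facts of a pair $x\ne y$, the
queries $\rho$, $\mu$, and $\tau$ act as the first clause, the middle clauses,
and the last clause of $Q$. For $x=y$, the only regular fact is
$E(x,\dots,x)$.

For $J\subseteq\{\rho,\mu,\tau\}$, let $\gamma_J$ be the probability that no
query of $J$ holds. By inclusion and exclusion, $\widehat Q$ holds with
probability $\sum_J(-1)^{|J|}\gamma_J$. Each $\gamma_J$ has the
form~\eqref{eq:fail}, multiplied by $\theta$ if $\mu\in J$. For $x\ne y$, the
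matrix $\Pi_{xy}$ in this expression is that of the pair query formed by the
clauses corresponding to $J$.

If $J$ is a proper subset, then these matrices are singular for all
probabilities. Indeed, without $\rho$ they do not depend on $r$, and without
$\tau$ they do not depend on $t$. Without $\mu$ they factorize, since $A\cap
B=\emptyset$. By Lemma~\ref{lem:easy}, seven of the eight terms are therefore
always easy to compute. In the eighth, the matrices for $x\ne y$ are those of
$Q$.

Hence Lemma~\ref{lem:easy} evaluates $\widehat Q_1$ when all facts have
probability $\frac12$, and $\widehat Q_2$ when all facts have any common
probability. Conversely, take a database from Lemma~\ref{lem:hard} and replace
each $S_v(x,y)$ by $E_v(x,y)$. Since $x\ne y$, distinct facts remain distinct.
Moreover, $\theta=1$, and the eighth term is the probability that $Q$ fails.
So the hardness results for counting carry over. The claims about Shapley
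values follow from Theorems~\ref{thm:exo} and~\ref{thm:pure}.
\end{proof}

\section{Related Work}\label{sec:related}

The Shapley value of database facts was introduced by Livshits et
al.~\cite{LBKS}, who classified the CQs without self-joins. Reshef, Kimelfeld,
and Livshits~\cite{RKL} extended that classification to queries with negation.
Deutch et al.~\cite{DFKM} reduced SVC to PQE and asked about the converse.
Kara, Olteanu, and Suciu~\cite{KOS} proved an equivalence between Shapley
values and model counting for classes of Boolean functions that are closed
under replacing variables by disjunctions. The Boolean functions arising from a
fixed query need not form such a class.

The closest work to Theorems~\ref{thm:exo} and~\ref{thm:pure} is that of
Bienvenu, Figueira, and Lafourcade~\cite{BFL}. They identified FGMC as the
counting problem behind SVC and reduced it to SVC under conditions on the
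query, obtaining dichotomies for connected constant-free UCQs and for connected
homomorphism-closed graph queries. They also considered pure instances. Their
reductions duplicate part of a small database that satisfies the query, and so
do ours. The new step is the elimination over the states of this padding, which
removes the need for their conditions. Varying the number of added players and
solving a linear system is a standard way of proving that Shapley values are
hard; see, for example, \cite{AdK,LBKS,STGK}.

Query reliability was studied by Gr\"adel, Gurevich, and Hirsch~\cite{GGH}.
Amarilli and Kimelfeld~\cite{AK} settled the uniform case for CQs without
self-joins. Amarilli~\cite{A} did so for homomorphism-closed graph queries that
are not UCQs, strengthening a result of Amarilli and Ceylan~\cite{AC}. Kenig
and Suciu~\cite{KS} proved that GMC is hard for all unsafe UCQs and that MC is
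hard for the so-called Type-I forbidden queries. These are minimal unsafe
queries, and passing to a minimal query may require making a relation certain.
Theorem~\ref{thm:examples} shows that this step cannot be simulated on pure
instances: $Q_1$ and $Q_2$ become hard once the $S_{b_1}$-facts may be certain.
Our determinant test is in the spirit of the one in~\cite{DS,KS}. What we add
are determinants that are nonzero as polynomials and yet vanish at every point
that a pure instance can reach.

In the setting of elections, the model of Wojtas et al.~\cite{WMMF} was
followed by that of Imber and Kimelfeld~\cite{IK}, in which each voter takes
part with an individual probability. These two models are the counterparts of
FGMC and PQE. Our proofs use the method of~\cite{WMMF}, but none of its
theorems.

\section{Conclusions and Future Work}\label{sec:conclusions}

With exogenous facts, the Shapley value has the same tractable UCQs as
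probabilistic query evaluation. Without them, it is still equivalent to
counting by size, but safety is no longer the right criterion. Unless
$\fp=\sharpp$, the UCQs that are tractable for PQE, for FMC, and for MC form
three strictly increasing classes, and the same is true for CQs.

We have classified the pure problems only for pair queries, and we do not know
whether they admit a dichotomy over all UCQs. By Theorem~\ref{thm:pair}, such a
dichotomy would have to account for numerical coincidences such as
$25\cdot16=20^2$. It would also be interesting to know whether
Theorem~\ref{thm:pure} extends to all first-order queries, and whether the
phenomenon of Theorem~\ref{thm:cq} occurs for connected CQs or for CQs over
binary relations.

\end{document}
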